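\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\dual}{^{\vee}}
\newcommand{\virt}{^{\mathrm{vir}}}
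\newcommand{\vloc}{^{\mathrm{vir}}_{\mathrm{loc}}}
\newcommand{\qme}{\overline{M}^{\epsilon}_{g,\ell}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Vb}{Vb}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Quasimaps with fields via virtual pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth hypersurface $X=(q=0)\subset\PP^n$, H.-L.~Chang and M.-L.~Li
identified the virtual cycle of quasimaps to $X$, up to sign, with the cosection
localized cycle of quasimaps to $\PP^n$ with $P$-fields. We obtain their
identity from one virtual pullback, along the map $(u,p)\mapsto(q(u),p)$. The
proof uses no degeneration of the target, torus localization, localized Chern
characters or derived geometry.
\end{abstract}

\maketitle

\section{Introduction}

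The method of $P$-fields expresses curve counts on a hypersurface in terms of
the ambient projective space, in every genus. H.-L.~Chang and J.~Li \cite{CL}
established this for the Gromov--Witten invariants of the quintic. Chang and
M.-L.~Li \cite{CML} raised it to an identity of cycles, valid for quasimaps to
any smooth hypersurface. Both proofs degenerate $\PP^n$ to the normal bundle of
the hypersurface. They build a family of moduli spaces with an obstruction
theory and a cosection, prove that the localized cycle is constant in the
family, and compute it on the special fiber.

Several other proofs are known, all in wider settings. Kim and Oh \cite{KO} use
localized Chern characters of $2$-periodic complexes. Chen, Janda and Webb
\cite{CJW} keep the degeneration and treat the special fiber by torus
localization; see also Picciotto \cite{Pi}. Oh and Thomas \cite{OT} compute the
virtual cycle of a $(-2)$-shifted cotangent bundle with two different maximal
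isotropic subbundles. Kiem and Park \cite{KP} combine a shifted Lagrange
multiplier theorem with a comparison between localized cycles and virtual
Lagrangian cycles. This paper gives a direct proof.

We state the theorem. Let $q$ be a homogeneous polynomial of degree $m\ge1$
that defines a smooth hypersurface $X\subset\PP^n$. Write $\cQ=\qme(X,d)$ for
the stack of $\epsilon$-stable quasimaps to $X$. Write $\cP=\qme(\PP^n,d)^p$ for
the stack of $\epsilon$-stable quasimaps $(C,z_1,\dots,z_\ell,L,u)$ to $\PP^n$
together with a field $p\in H^0(C,L^{-m}\otimes\omega_C)$. The potential
$p\,q(u)$ defines a cosection of the obstruction sheaf of $\cP$, which localizes
the virtual cycle to $\cQ$. Both stacks have virtual dimension
$\delta=(n+1-m)d+(n-4)(1-g)+\ell$.

\begin{theo}[{\cite[Thm.~1.1]{CML}}]\label{main}
For all $g,\ell,d\ge0$ and $\epsilon>0$,
$$
[\qme(\PP^n,d)^p]\vloc=(-1)^{md+1-g}\,[\qme(X,d)]\virt
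\quad\text{in }A_\delta\,\qme(X,d).
$$
\end{theo}

Here is the argument. Let $\cD$ be the smooth stack of pointed curves with a
line bundle, and let $\cB\to\cD$ be the cone of pairs
$$
(y,p)\in H^0(C,L^m)\oplus H^0(C,L^{-m}\otimes\omega_C).
$$
The potential $py$ localizes the virtual cycle of $\cB$ to the zero section
$\cD$. This cycle has the same dimension as $\cD$, so it can be computed at a
general point, where it is $(-1)^{md+1-g}[\cD]$. Now consider
$$
v:\cP\lra\cB,\qquad (u,p)\longmapsto(q(u),p).
$$
It pulls $py$ back to $p\,q(u)$, and its fiber over the zero section is $\cQ$.
Because $X$ is smooth, \emph{$v$ has a perfect relative obstruction theory}.
Hence
$$
[\cP]\vloc=v^![\cB]\vloc=(-1)^{md+1-g}\,v^![\cD]=(-1)^{md+1-g}\,[\cQ]\virt .
$$
In the text we first replace $\cD$ by a smooth scheme, so that this line
involves only schemes.

The cone $\cB$, its cosection and the computation at a general point are taken
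from the last step of \cite{CL,CML}. There they serve to evaluate the cycle of
the special fiber $\cQ\times_\cD\cB$. What we add is that $\cP$ is itself
virtually smooth over $\cB$, so that no degeneration is needed.

Beyond the definitions, the one result on virtual cycles that we use is their
functoriality under virtual pullback (Theorem \ref{pullback}). It is due to
Manolache \cite{Ma} and, for localized cycles, to Chang, Kiem and Li \cite{CKL}.
It is a general statement that involves no curves, duality or signs. For
comparison, the proof in \cite{CML} uses the parallel result
\cite[Thm.~2.9]{CKL} and also the deformation invariance \cite[Thm.~5.2]{KL}.

\medskip\noindent\textbf{Notation.}
We work over $\CC$, with rational Chow groups. Pullbacks of complexes are
derived, $\LL$ is the cotangent complex and $\TT$ is its dual. The stack $\cD$
parametrizes $\ell$-pointed prestable curves of genus $g$ with a line bundle of
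degree $d$; it is smooth of pure dimension $4g-4+\ell$. Over any $Y\to\cD$ we
write $\pi:\cC_Y\to Y$ for the universal curve, $\sL$ for the universal line
bundle, $\omega$ for the relative dualizing sheaf, and $\omega_{\log}$ for its
twist by the markings. We put $\sR=\sL^{-m}\otimes\omega$. The total space of a
locally free sheaf $\sE$ is $\Vb(\sE)$.

\section{Deformation theory via direct image cones}

This section recalls standard constructions. We fix a smooth morphism
$S\to\cD$, possibly the identity.

\subsection{Obstruction theories}
For $\sE$ locally free on $\cC_S$, the direct image cone
$$
C(\pi_*\sE)=\Spec_S\Sym R^1\pi_*(\sE\dual\otimes\omega)
$$
parametrizes sections of $\sE$ on the fibers of $\pi$ \cite[Sect.~2]{CL}. It is
affine and of finite type over $S$.

Let $f:Y\to Y'$ be a morphism of stacks representable over $S$. Let
$\Phi:Z\to Z'$ be a local complete intersection morphism of stacks affine over
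$\cC_S$. Suppose they fit in a commutative square over $\cC_S$
\begin{equation}\label{square}
\begin{CD}
\cC_Y@>{\ee}>>Z\\
@V{f}VV@VV{\Phi}V\\
\cC_{Y'}@>{\ee'}>>Z'.
\end{CD}
\end{equation}
Put $\EE_{Y/Y'}=R\pi_*\ee^*\TT_{Z/Z'}$, a perfect complex. As $\pi$ is flat, the
square gives an arrow
$\ee^*\LL_{Z/Z'}\to\LL_{\cC_Y/\cC_{Y'}}=\pi^*\LL_{Y/Y'}$. We apply
$R\pi_*(-\otimes\omega[1])$ to it, and then the trace
$R\pi_*(\pi^*K\otimes\omega[1])\to K$. By Serre duality the result is an arrow
$$
\phi_{Y/Y'}:\EE_{Y/Y'}\dual\lra\LL_{Y/Y'}.
$$
When $Y'=S$ we always take $Z'=\cC_S$. If $Y$ is open in $C(\pi_*\sE)$ and
$\ee:\cC_Y\to\Vb(\sE)$ is the evaluation map, then $\EE_{Y/S}=R\pi_*\sE$, and
$\phi_{Y/S}$ is the usual perfect obstruction theory (\cite[Sect.~6]{BF},
\cite[Prop.~2.5]{CL}). We write $\Ob_{Y/S}=H^1(\EE_{Y/S})$.

Cotangent complexes and their transitivity triangles are functorial
\cite[II.1.2, II.2.1]{Il}. To form $\phi$ we applied an exact functor and a
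natural transformation, both compatible with base change. So $\phi$ inherits
two properties.
\begin{itemize}
\item[(F1)] The arrow $\phi_{Y/Y'}$ is natural for morphisms between squares
\eqref{square}.
\item[(F2)] If $Z$ and $Z'$ are smooth over $\cC_S$, there is a morphism of
distinguished triangles
\begin{equation}\label{triangle}
\begin{CD}
f^*\EE_{Y'/S}\dual@>>>\EE_{Y/S}\dual@>>>\EE_{Y/Y'}\dual@>{+1}>>{}\\
@VV{f^*\phi_{Y'/S}}V@VV{\phi_{Y/S}}V@VV{\phi_{Y/Y'}}V\\
f^*\LL_{Y'/S}@>>>\LL_{Y/S}@>>>\LL_{Y/Y'}@>{+1}>>{}
\end{CD}
\end{equation}
whose top left arrow is dual to $R\pi_*(\ee^*d\Phi)$.
\end{itemize}

\subsection{Cosections and localized cycles}\label{sec:cos}
Let $Y$ be open in $C(\pi_*\sE)$. A \emph{potential} is a $\cC_S$-morphism
$w:\Vb(\sE)\to\Vb(\omega)$. Its fiberwise derivative gives a cosection
$$
\sigma_w=R^1\pi_*(\ee^*dw):\ \Ob_{Y/S}=R^1\pi_*\sE\lra R^1\pi_*\omega=\sO_Y .
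$$
The absolute obstruction sheaf $\Ob_Y$ is the cokernel of the composite
$H^0(\TT_S|_Y)\to H^1(\TT_{Y/S})\to\Ob_{Y/S}$. The next argument is that of
\cite[Lem.~3.6]{CL}.

\begin{lemm}\label{descend}
The cosection $\sigma_w$ factors through $\Ob_Y$.
\end{lemm}

\begin{proof}
The potential induces a morphism $f$ from $Y$ to $Y'=C(\pi_*\omega)$, which is
a vector bundle over $S$. By the left square of \eqref{triangle}, the composite
$H^1(\TT_{Y/S})\to\Ob_{Y/S}\to\sO_Y$ factors through $H^1(f^*\TT_{Y'/S})=0$.
\end{proof}

Let $\Deg(\sigma_w)\subset Y$ be the locus where $\sigma_w$ vanishes, and assume
that $Y$ is Deligne--Mumford. By Lemma \ref{descend} and \cite{KL}, the
intrinsic normal cone $\fC_{Y/S}$ is supported in the kernel of $\sigma_w$ on
the bundle stack $F=h^1/h^0(\EE_{Y/S})$. The localized cycle is
$$
[Y]\vloc=0^!_{F,\sigma_w}[\fC_{Y/S}]\in A_*\Deg(\sigma_w).
$$

We recall how Kiem and Li define $0^!_{F,\sigma_w}[T]$ for an integral $T$ in
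the kernel. If $T$ lies over $\Deg(\sigma_w)$, one applies the ordinary Gysin
map. Otherwise let $\rho:\tilde Y\to Y$ be the blow-up of the image ideal of
$\sigma_w$, with exceptional divisor $\Delta$. The proper transform $\tilde T$
lies in $G=\ker(\rho^*F\twoheadrightarrow\sO(-\Delta))$, and
\begin{equation}\label{KL}
0^!_{F,\sigma_w}[T]=-\rho_*\bigl(\Delta\cdot 0^!_G[\tilde T]\bigr).
\end{equation}
Every operation here commutes with flat pullback, so $0^!_{F,\sigma_w}$ does
too.

\subsection{Virtual pullback}
The following is \cite[Thm.~2.6]{CKL}, together with Definitions 2.1, 2.4 and
Lemma 2.3 there. We state it relative to a smooth base, as in the remark that
ends \cite[Sect.~2]{CKL}. For $\tau=0$ it is Manolache's formula \cite{Ma}.

\begin{theo}\label{pullback}
Let $S$ be a smooth scheme of pure dimension, and let $f:Y\to Y'$ be an
$S$-morphism of quasi-projective schemes. Suppose that perfect obstruction
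theories $\phi_{Y/S}$ and $\phi_{Y'/S}$ fit in a morphism of distinguished
triangles \eqref{triangle}, with $\EE_{Y/Y'}$ perfect of amplitude $[0,1]$. Then
$\phi_{Y/Y'}$ is a perfect obstruction theory. For closed $W\subset Y'$ it
defines a map $f^!:A_*W\to A_*f^{-1}(W)$, given on integral $T\subset W$ by
\begin{equation}\label{shriek}
f^![T]=0^!_{h^1/h^0(\EE_{Y/Y'})}\,[\fC_{(Y\times_{Y'}T)/T}].
\end{equation}
Let $\tau:\Ob_{Y'/S}\to\sO_{Y'}$ be a cosection that factors through
$\Ob_{Y'}$, and give $Y$ the cosection
$\sigma:\Ob_{Y/S}\to f^*\Ob_{Y'/S}\xrightarrow{f^*\tau}\sO_Y$. Then
$\Deg(\sigma)=f^{-1}\Deg(\tau)$ and
$$
f^![Y']\vloc=[Y]\vloc\in A_*\Deg(\sigma).
$$
\end{theo}

\section{Quasimaps with $P$-fields}

\subsection{The moduli stacks and their cycles}\label{sec:moduli}
Let $\epsilon$ be a positive rational number. A point
$(C,z_1,\dots,z_\ell,L,u)$ of the cone $C(\pi_*\sL^{\oplus(n+1)})$ over $\cD$ is
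an \emph{$\epsilon$-stable quasimap} to $\PP^n$ if
\begin{itemize}
\item $u$ has finitely many zeros, none of them a node or a marking;
\item each zero has order at most $1/\epsilon$;
\item $\omega_{\log}\otimes L^{\epsilon}$ is ample.
\end{itemize}
These points form an open substack $\qme(\PP^n,d)$, which is Deligne--Mumford
and proper over $\CC$ \cite{FKM}. For fixed $g,\ell,d$, the cases
$\epsilon=0^+$ and $\epsilon=\infty$ are those of small and of large $\epsilon$.

The stack $\cQ=\qme(X,d)$ is the closed substack on which $q(u)=0$. Its
evaluation map lands in
$$
Z_X=(q=0)\subset\Vb(\sL^{\oplus(n+1)}).
$$
The arrow $\phi_{\cQ/\cD}$ formed with $Z=Z_X$ is the perfect obstruction theory
of \cite[Sect.~4.5]{FKM}. It defines $[\cQ]\virt\in A_\delta\cQ$.

The stack $\cP=\qme(\PP^n,d)^p$ is the open substack of
$C(\pi_*(\sL^{\oplus(n+1)}\oplus\sR))$ of pairs $(u,p)$ with $u$ an
$\epsilon$-stable quasimap. Its evaluation map lands in
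$$
\fZ=\Vb(\sL^{\oplus(n+1)}\oplus\sR).
$$
The potential $w(x,p)=p\,q(x)$ gives the cosection $\sigma=\sigma_w$. At
$(u,p)$ it is
$$
\sigma(\mathring u,\mathring p)=p\cdot dq(u)(\mathring u)+q(u)\,\mathring p
\ \in H^1(C,\omega_C),
$$
where $dq(u):L^{\oplus(n+1)}\to L^m$ has entries $\partial_iq(u)$.

By Euler's formula, a nonzero critical point of $q$ would give a singular point
of $X$. Hence, at every point of $\cP$,
\begin{equation}\label{onto}
dq(u)\text{ is surjective away from the finitely many zeros of }u.
\end{equation}
By Serre duality, $\sigma$ vanishes at $(u,p)$ exactly when $q(u)=0$ and
$p\cdot dq(u)=0$. By \eqref{onto}, this means $q(u)=0$ and $p=0$. Thus
$\Deg(\sigma)=\cQ$, and we have a class $[\cP]\vloc\in A_\delta\cQ$.

\subsection{Replacing $\cD$ by a scheme}\label{sec:base}
We use the approximation device of Totaro and of Edidin and Graham \cite{EG}.

\begin{lemm}\label{approx}
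There are a quasi-projective scheme $S$ and a smooth morphism $S\to\cD$ of pure
relative dimension $N$ such that the pullback
$A_\delta\cQ\to A_{\delta+N}(\cQ\times_\cD S)$ is injective.
\end{lemm}

\begin{proof}
Write $\epsilon=a/b$ with $a,b$ positive integers, and put
$\sH_1=\omega_{\log}^{b}\otimes\sL^{a}$ and $\sH_2=\sH_1\otimes\sL$. Let
$\cD^\circ\subset\cD$ be the open substack over which both are fiberwise very
ample with vanishing $H^1$. As $\cQ$ is of finite type, it maps into
$\cD^\circ$ once we multiply $a$ and $b$ by a large common factor. On
$\cD^\circ$ each $\pi_*\sH_j$ is locally free of constant rank $r_j$. For
$k\ge\max r_j$, let
$$
S\subset\Vb\bigl((\pi_*\sH_1)^{\oplus k}\oplus(\pi_*\sH_2)^{\oplus k}\bigr)
$$
be the open substack where the $j$-th $k$-tuple spans $H^0(C,\sH_j)$ for
$j=1,2$. Put $N=k(r_1+r_2)$.

The two tuples embed $C$ in $\Pi=\PP^{k-1}\times\PP^{k-1}$, with a fixed Hilbert
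polynomial, and they identify $L$ with $\sO(-1,1)|_C$. So a family in $S$ is the
same as a family of pointed curves in $\Pi$, subject to open conditions, with an
isomorphism $\sO(1,0)|_C\cong\omega_{\log}^b\otimes\sO(-a,a)|_C$. Thus $S$ is
open in a direct image cone over a locally closed subscheme of
$\mathrm{Hilb}(\Pi)\times\Pi^\ell$. It is therefore a quasi-projective scheme.

Finally, $\cQ\times_\cD S$ is open in a vector bundle of rank $N$ over $\cQ$.
Its complement has dimension at most $\dim\cQ+N-(k+1-\max r_j)$, which is less
than $\delta+N$ for large $k$. The pullback is then bijective, by homotopy
invariance and excision \cite{Kr}.
\end{proof}

The obstruction theories, the cosection and the relative intrinsic normal cones
commute with the smooth base change $S\to\cD$. So do the ordinary and localized
Gysin maps. Hence $[\cQ]\virt$ and $[\cP]\vloc$ pull back to the corresponding
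cycles of $\cQ\times_\cD S$ and $\cP\times_\cD S$, formed relative to $S$. By
Lemma \ref{approx}, it suffices to prove Theorem \ref{main} for these.

\emph{From now on $\cQ$, $\cP$, $Z_X$ and $\fZ$ denote the base changes to
$S$.} Then $\cQ$ and $\cP$ are quasi-projective schemes, and $S$ is smooth of
pure dimension.

\section{The virtual cycles of $\cB$, $\cP$ and $\cQ$}

\subsection{The virtual cycle of $\cB$}
Put
$$
\sE=\sL^m\oplus\sR,\qquad \fW=\Vb(\sE),\qquad \cB=C(\pi_*\sE).
$$
The potential $w_0(y,p)=py$ on $\fW$ gives a cosection $\tau$ of $\Ob_{\cB/S}$.
At $(y,p)$ it is $\tau(\mathring y,\mathring p)=p\,\mathring y+y\,\mathring p$.
By Serre duality, $\Deg(\tau)$ is the zero section $S\subset\cB$.

The next computation follows \cite[Sect.~5.3]{CML} and the example in
\cite[Sect.~2]{KL}.

\begin{prop}\label{linear}
We have $[\cB]\vloc=(-1)^{md+1-g}[S]$ in $A_*S$.
\end{prop}

\begin{proof}
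By Serre duality $\sE$ has fiberwise Euler characteristic zero. So $[\cB]\vloc$
lies in $A_{\dim S}S$, which has the components of $S$ as a basis. The cycle
commutes with restriction to open subsets of $S$. To find the coefficient of a
component, we may therefore replace $S$ by any nonempty open subset of that
component.

As $S$ is reduced, we may then assume that $V=\pi_*\sE$ and $R^1\pi_*\sE$ are
locally free and commute with base change. Now $\cB$ is the total space of $V$,
whose rank is
$$
\mu=h^0(L^m)+h^1(L^m)\equiv md+1-g\pmod 2.
$$
The pairing $((y,p),(y',p'))\mapsto py'+yp'$ identifies $\sE$ with
$\sE\dual\otimes\omega$, and hence $R^1\pi_*\sE$ with $V\dual$. So $\Ob_{\cB/S}$
is the pullback of $V\dual$, and $\tau$ is evaluation on the tautological
section of $V$. Since $\cB$ is smooth over $S$, the class $[\cB]\vloc$ is the
localized Gysin map applied to the zero section of the bundle $\Ob_{\cB/S}$.

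If $\mu=0$, this is $[S]$. If $\mu>0$, we use \eqref{KL}. The image of $\tau$ is
the ideal of $S\subset\cB$. So $\Delta=\PP(V)$ is the bundle of lines in $V$,
and $G|_\Delta=\ker(V\dual\to\sO(1))$. On a fiber $\PP^{\mu-1}$ with hyperplane
class $h$ we have $c(G)=(1+h)^{-1}$, so $c_{\mu-1}(G)$ has degree
$(-1)^{\mu-1}$ there. Therefore
\[
[\cB]\vloc=-\rho_*\bigl(c_{\mu-1}(G)\cap[\Delta]\bigr)=(-1)^\mu[S].\qedhere
\]
\end{proof}

\subsection{The morphism from $\cP$ to $\cB$}
The $\cC_S$-morphism
$$
\Phi:\fZ\lra\fW,\qquad \Phi(x,p)=(q(x),p),
$$
induces $v:\cP\to\cB$, $v(u,p)=(q(u),p)$. Since $\fZ$ and $\fW$ are smooth over
$\cC_S$, the morphism $\Phi$ is a local complete intersection. With the
evaluation maps, $v$ and $\Phi$ form a square \eqref{square}. By (F2) we get the
diagram \eqref{triangle} for $f=v$, in which
$$
\EE_{\cP/\cB}=R\pi_*\bigl[\sL^{\oplus(n+1)}\xrightarrow{\ dq(u)\ }\sL^m\bigr].
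$$
The two terms in brackets are in degrees $0$ and $1$.

\begin{prop}\label{key}
The morphism $v$ has the following properties.
\begin{enumerate}
\item The complex $\EE_{\cP/\cB}$ is perfect of amplitude $[0,1]$.
\item The cosection $\sigma$ is the composite
$\Ob_{\cP/S}\to v^*\Ob_{\cB/S}\xrightarrow{v^*\tau}\sO_\cP$.
\item We have $\cP\times_\cB S=\cQ$ and $v^![S]=[\cQ]\virt$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We argue as in \cite[Sect.~4.5]{FKM}. The fiber of the perfect complex
$\EE_{\cP/\cB}$ at a closed point $(u,p)$ computes the hypercohomology of
$[L^{\oplus(n+1)}\to L^m]$ on $C$. This lives in degrees $0,1,2$. Since $H^1$ is
right exact on a curve, the group in degree $2$ is
$$
\coker\bigl(H^1(C,L^{\oplus(n+1)})\to H^1(C,L^m)\bigr)
=H^1\bigl(C,\coker dq(u)\bigr).
$$
It vanishes, because $\coker dq(u)$ has finite support by \eqref{onto}.

(2) By (F2) the first arrow is $R^1\pi_*(\ee^*d\Phi)$. So the claim is the chain
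rule for $w=w_0\circ\Phi$.

(3) A family $(u,p)$ maps to the zero section of $\cB$ exactly when $q(u)=0$ and
$p=0$. So $\cP\times_\cB S=\cQ$ as schemes. In the same way,
$\fZ\times_\fW\cC_S=Z_X$, where $\cC_S\subset\fW$ is the zero section. The
inclusions give a morphism from the square of $(\cQ\to S,\ Z_X\to\cC_S)$ to the
square of $(v,\Phi)$. By (F1), the following diagram commutes:
$$
\begin{CD}
\EE_{\cP/\cB}\dual|_\cQ@>>>\EE_{\cQ/S}\dual\\
@V{\phi_{\cP/\cB}|_\cQ}VV@VV{\phi_{\cQ/S}}V\\
\LL_{\cP/\cB}|_\cQ@>>>\LL_{\cQ/S}.
\end{CD}
$$
Locally on $\cC_S$, the morphism $\Phi$ is a base change of the nonconstant
function $q:\CC^{n+1}\to\CC$, so it is flat. Hence
$\LL_{\fZ/\fW}|_{Z_X}\to\LL_{Z_X/\cC_S}$ is an isomorphism \cite[II.2.2]{Il}.
Since $R\pi_*$ commutes with base change, the top arrow is an isomorphism.

In \eqref{shriek}, the class $v^![S]$ is defined by the embedding
$\fC_{\cQ/S}\subset h^1/h^0(\EE_{\cP/\cB})|_\cQ$ that comes from the left and
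bottom arrows. The diagram identifies it with the embedding
$\fC_{\cQ/S}\subset h^1/h^0(\EE_{\cQ/S})$, which defines $[\cQ]\virt$.
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{sec:base} we may work over $S$. By Lemma \ref{descend} and
Proposition \ref{key}(1) and (2), Theorem \ref{pullback} applies to $v$ and
$\tau$, and the induced cosection on $\cP$ is $\sigma$. Combining it with
Propositions \ref{linear} and \ref{key}(3), we obtain in $A_*\cQ$
\[
[\cP]\vloc=v^![\cB]\vloc=(-1)^{md+1-g}\,v^![S]
=(-1)^{md+1-g}\,[\cQ]\virt.\qedhere
\]
\end{proof}

\section{Appendix: complete intersections}

Let $X\subset\PP^n$ be a smooth complete intersection of codimension $r$, cut
out by $q=(q_1,\dots,q_r)$ with $\deg q_i=m_i$. Put
$\sF=\bigoplus_i\sL^{m_i}$. Define $\cQ$, $\cP$ and $\sigma$ over $\cD$ as in
Section \ref{sec:moduli}, with $\sF$ in place of $\sL^m$, with
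$\sR=\sF\dual\otimes\omega$, and with the potential $\sum_ip_i\,q_i(x)$.

\begin{theo}\label{ci}
We have $[\cP]\vloc=(-1)^{(\sum_im_i)d+r(1-g)}\,[\cQ]\virt$ in $A_*\cQ$.
\end{theo}

\begin{proof}
We make the same replacements in Section 4. Three points change.

First, \eqref{onto} is now known only when $q(u)=0$. This still gives
$\Deg(\sigma)=\cQ$. It also gives Proposition \ref{key}(1) at the points of
$\cQ$, and hence, by semicontinuity, on an open neighborhood of $\cQ$ in $\cP$.
We replace $\cP$ by this neighborhood. The class $[\cP]\vloc\in A_*\cQ$ is
unchanged, since localized cycles commute with open restriction.

Second, $q_1,\dots,q_r$ is a regular sequence, so $q:\CC^{n+1}\to\CC^r$ is flat
along $q^{-1}(0)$. Thus $\Phi$ is flat along $Z_X$, which is all that the proof
of Proposition \ref{key}(3) needs.

Third, the rank $\mu$ in Proposition \ref{linear} is now congruent modulo $2$ to
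$\chi(C,\sF|_C)=(\sum_im_i)d+r(1-g)$.
\end{proof}

This sign agrees with \cite{KO,CJW}. In the arXiv version of \cite{CML}, the
appendix has $1-g$ in place of $r(1-g)$. To see that the factor $r$ is needed,
take $g=d=0$, $\ell=3$, and $X$ a point of $\PP^2$ cut out by two linear forms.
Then $\cP=\PP^2$ with obstruction bundle $\sO(-1)^{\oplus2}$, so $[\cP]\vloc$
has degree $+1$.

\end{document}
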